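\documentclass[11pt,a4paper]{article}
\usepackage{mathptmx,a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\bT}{\mathbf T}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Hel}{Hel}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\curl}{curl}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Tangent-point energies, writhe, and the four-ball genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Lambda_q$ be the scale invariant form of the tangent-point energy $\E_q$ of a closed curve in $\R^3$, where $2\le q\le\infty$ and $\Lambda_\infty$ is ropelength. We prove that every knotted curve is joined, by a cobordism of genus at most $C\Lambda_q$, to a torus knot that depends only on the writhe of the curve. The constant $C$ is absolute. In particular, twice the smooth four-ball genus equals the absolute value of the writhe up to an error $C\Lambda_q$, although for $q>2$ both quantities can grow like a higher power of $\Lambda_q$. The linear bound is optimal. We then find the order of the least energy of a knot with four-ball genus at least $n$. It changes at $q=3$, and for this exponent we obtain the exact asymptotics. The constant is given by a variational problem for the energy and the helicity of a magnetic field.

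\medskip\noindent
Mathematics Subject Classification (2020): 49Q10, 53A04, 57K10, 76W05
\end{abstract}

\section{Introduction}

Picture a closed strand, say a ring polymer or a magnetic field line, packed so densely that its projections show far more crossings than the strand has units of length. Suppose that we cannot look at it and are told just two numbers. One says how strongly the strand repels itself, the other how much it coils around itself. The first number limits the complexity of the knot but leaves a huge number of knot types open. Does the second one help? It does much more than one would expect of a single integral. Seen from four dimensions, and up to an error proportional to the first number, it singles out the knot.

Let $\gamma\subset\R^3$ be a smooth, closed, embedded, oriented curve with arclength parametrization $\Gamma\colon S_L=\R/L\Z\to\R^3$. For $x,y\in\gamma$ let $r(x,y)$ be the radius of the circle that is tangent to $\gamma$ at $x$ and contains $y$. The \emph{tangent-point energy}, proposed by Gonzalez and Maddocks \cite{GM}, and its scale invariant form are
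\[
\E_q(\gamma)=\int_0^L\!\!\int_0^L\frac{ds\,dt}{r(\Gamma(s),\Gamma(t))^q},
\qquad
\Lambda_q(\gamma)=\bigl(L^{q-2}\E_q(\gamma)\bigr)^{1/(q-1)},\qquad q\ge2 .
\]
As $q\to\infty$, $\Lambda_q$ tends to the ropelength $\Lambda_\infty=L\sup(1/r)$. The second number is the \emph{writhe}
\[
\Wr(\gamma)=\int_0^L\!\!\int_0^L G(s,t)\,ds\,dt,\qquad
G(s,t)=\frac{\det\bigl(\Gamma'(s),\Gamma'(t),\Gamma(s)-\Gamma(t)\bigr)}{4\pi|\Gamma(s)-\Gamma(t)|^3}.
\]
Strzelecki and von der Mosel \cite{SvdM} asked how much topological information the tangent-point radii carry, and proved that for $q>2$ a bound on $\Lambda_q$ admits only finitely many knot types. Our main result describes these knots. We write $T(a,b)$ for the $(a,b)$ torus link, which is right-handed if $ab>0$.

\begin{theorem}[Writhe determines the knot up to a small cobordism]\label{thm:main}
There is an absolute constant $C$ with the following property. Given $\gamma$, let $m=\lfloor|\Wr(\gamma)|^{1/2}\rfloor$ and let $\pm$ be the sign of $\Wr(\gamma)$. Then for each $q\in[2,\infty]$ there is a smooth, connected, oriented cobordism in $\R^3\times[0,1]$ of genus at most $C\Lambda_q(\gamma)$ between $\gamma$ and $T(\pm m,m+1)$.
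\end{theorem}

So every invariant that is Lipschitz with respect to the genus of cobordisms can be read off from the writhe, with an error linear in $\Lambda_q$. Examples are the smooth four-ball genus $g_4$, the Ozsv\'ath--Szab\'o invariant $\tau$, and the signature $\sigma$. For $T(m,m+1)$ one has $g_4=\tau=m(m-1)/2$ and $\sigma=-m^2/2+O(m)$, see \cite{KM,OS,GLM}, and we shall see that $m\le C\Lambda_q^{2/3}$. This gives the following.

\begin{corollary}\label{cor:genus}
For all $\gamma$ and all $q\in[2,\infty]$,
\[
\bigl|2g_4(\gamma)-|\Wr(\gamma)|\bigr|+|2\tau(\gamma)-\Wr(\gamma)|+|2\sigma(\gamma)+\Wr(\gamma)|\le C\Lambda_q(\gamma).
\]
In particular, $g_4-|\tau|$ and $|\tau+\sigma|$ give linear lower bounds for $\Lambda_q$ and for ropelength.
\end{corollary}

The order of the error cannot be improved. A necklace of $k$ equal trefoils has $\Lambda_q\le Ck$ and $|\tau+\sigma|=k$, whereas $|\tau+\sigma|\le Cm\le Ck^{2/3}$ for the associated torus knot. On the other hand, for $q>2$ the error is small compared with the possible size of the genus. For ropelength, the extremal growth of the crossing number is the familiar power $4/3$ of Buck and Simon \cite{BS} and Cantarella, Kusner and Sullivan \cite{CKS}, and the four-ball genus attains it too. A curve in that regime has many more crossings than the cobordism has handles. They must be removed in large blocks, and this is what our proof does.

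That the writhe of an energy minimizer reflects its knot type was observed numerically in \cite{Katritch,HKS}. The closest rigorous results known to us concern long orbits of a fixed volume-preserving flow. Gambaudo and Ghys \cite{GG} showed that their signature is asymptotically proportional to helicity, and Baader \cite{BaaderErg} did the same for concordance invariants such as $\tau$. Davies, Juh\'asz, Lackenby and Tomasev \cite{DJLT} compare the signature of a hyperbolic knot with a slope of its cusp, and Diao \cite{Diao} bounds the braid index linearly by ropelength. Estimates for $\sigma$ or $\tau$ bound $g_4$ from below. The essential new point in Theorem~\ref{thm:main} is the construction of the surface, which gives the matching upper bound.

Corollary~\ref{cor:genus} turns a constraint on the four-ball genus into a constraint on an integral. We use this to determine the growth of
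\[
\lambda_q(n):=\inf\{\Lambda_q(\gamma)\colon g_4(\gamma)\ge n\}.
\]
The \emph{helicity} of a divergence-free field $B$ is $\Hel(B)=\frac1{4\pi}\iint\det(B(x),B(y),x-y)|x-y|^{-3}\,dx\,dy$. The Hardy--Littlewood--Sobolev inequality gives $|\Hel(B)|\le C\|B\|_{3/2}^2\le C\|B\|_1^{2/3}\|B\|_2^{4/3}$. Hence
\begin{equation}\label{eq:S}
S:=\inf\Bigl\{\frac{\|B\|_1\|B\|_2^2}{|\Hel(B)|^{3/2}}\colon B\in C_c^\infty(\R^3,\R^3),\ \operatorname{div}B=0,\ \Hel(B)\ne0\Bigr\}>0 .
\end{equation}

\begin{theorem}[Least energy at given genus]\label{thm:least}
Up to factors depending only on $q$,
\[
\lambda_q(n)\asymp n^{\frac{q}{2(q-1)}}\quad\text{for }2\le q<3,\qquad
\lambda_q(n)\asymp n^{3/4}\quad\text{for }3<q\le\infty .
\]
For $q=3$ we have
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\frac{\lambda_3(n)^2}{n^{3/2}\log n}=3\sqrt2\,\pi^2S .
\end{equation}
Moreover, if curves $\gamma_n$ with $g_4(\gamma_n)\ge n$ satisfy $\Lambda_3(\gamma_n)/\lambda_3(n)\to1$, then their tangent fields, smoothed at a suitable scale, make the quotient in \eqref{eq:S} tend to $S$.
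\end{theorem}

For large knots, then, minimizing $\E_3$ amounts to minimizing the magnetic energy $\|B\|_2^2$ at given helicity and given total length $\|B\|_1$ of the field lines. Problems of this kind go back to Arnold \cite{Arnold} and to Freedman and He \cite{FH}.

\medskip
The proof of Theorem~\ref{thm:main} has three parts. In Section~\ref{sec:pairs} we use the energy to count pairs of close points. In Section~\ref{sec:cob} this count allows us to replace $\gamma$ by a cycle in the cubic lattice. The central step is Proposition~\ref{prop:lattice}, where the mesh of the lattice is doubled again and again. Each doubling merges strands into thicker bundles. When bundles of $a$ and $b$ strands cross, all $ab$ crossings can be split off as a torus link by only $a+b$ band moves. The cost of a doubling is therefore linear in the number of lattice edges in use, and that number is halved each time. The torus links that have been split off are combined into a single one in Section~\ref{sec:torus}. The cutting of torus links is Baader's scissor equivalence \cite{BaaderSc}, and the doubling is a lattice form of the Federer--Fleming deformation \cite{FF}. Theorem~\ref{thm:least} is proved in Section~\ref{sec:least}.

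We have not found the value of $S$, nor the sharp constants for $q\ne3$; for numerical bounds on the ropelength of large torus links see \cite{Klotz}. Our results also say nothing about whether some unknot other than the round circle is a local minimizer of $\E_q$.

\subsection*{Notation}
Constants $C,c>0$ are absolute unless a dependence is shown. The arclength measure of an oriented curve $\gamma$ is $\mu_\gamma$, or just $\mu$. The vector measure $\bT_\gamma$ is $\mu_\gamma$ times the unit tangent. The Gaussian is $\eta_h(x)=(2\pi h^2)^{-3/2}e^{-|x|^2/2h^2}$. For a finite measure $\mu$ we put
\[
M(h)=(\mu\otimes\mu)\{|x-y|\le h\},\qquad A(h)=\|\mu*\eta_h\|_2^2=\iint\eta_{\sqrt2h}(x-y)\,d\mu\,d\mu .
\]
By Plancherel's theorem $A$ is nonincreasing. The split union of links is denoted by $\sqcup$.

\section{Pairs of close points}\label{sec:pairs}

Divide $\R^3$ into cubes $Q$ of diameter $h$. For $\lambda\ge1$ we have $\sum\mu(Q)^2\le M(h)$ and $M(\lambda h)\le C\lambda^3\sum\mu(Q)^2$. Consequently,
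\begin{equation}\label{eq:doubling}
M(\lambda h)\le C\lambda^3M(h),\qquad \iint e^{-\beta|x-y|^2/h^2}d\mu\,d\mu\le C(\beta)M(h),\qquad A(h)\asymp h^{-3}M(h).
\end{equation}

We need two formulas from integral geometry. Let $\mathbb E$ be the mean over unit vectors $u$. The radial projection of $\gamma$ from $\Gamma(s)$ has speed $1/(2r(\Gamma(t),\Gamma(s)))$. By Crofton's formula on the sphere, for Borel sets $I\subset S_L\setminus\{s\}$,
\begin{equation}\label{eq:crofton}
\mathbb E\,\#\{t\in I\colon\langle\Gamma(t)-\Gamma(s),u\rangle=0\}=\frac1{2\pi}\int_I\frac{dt}{r(\Gamma(t),\Gamma(s))}.
\end{equation}
Next, $4\pi|G|$ is the Jacobian of the direction of $\Gamma(s)-\Gamma(t)$. So the mean number of crossings of a projection that come from a set of parameter pairs is the integral of $|G|$ over that set. Also,
\begin{equation}\label{eq:gauss}
|G(s,t)|\le\frac1{16\pi\,r(\Gamma(s),\Gamma(t))\,r(\Gamma(t),\Gamma(s))}.
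\end{equation}

\begin{lemma}\label{lem:pairs}
There is $C_0\ge1$ such that for $2\le q<\infty$ and $h>0$
\[
\Lambda_q(\gamma)\ge\pi,\qquad M(h)\le C_0hL+(C_0h)^q\E_q(\gamma).
\]
\end{lemma}

\begin{proof}
For a Borel set $Q$ let $w=w(u,z)$ be the number of points of $\gamma\cap Q$ in the plane $\langle x,u\rangle=z$. The area formula and \eqref{eq:crofton} give
\[
\mathbb E\int w\,dz=\frac{\mu(Q)}2,\qquad \mathbb E\int w(w-1)\,dz\le\frac1{2\pi}\iint_{Q\times Q}\frac{d\mu\,d\mu}r .
\]
If $Q=\R^3$, then $w$ is even almost everywhere. Hence $\pi L\le\iint r^{-1}$, and $\Lambda_q\ge\pi$ by H\"older's inequality. If $Q$ is a cube of diameter $h$, then $w(u,\cdot)$ vanishes outside an interval of length $h$. By Cauchy--Schwarz, $\mu(Q)^2\le Ch\bigl(\mu(Q)+\iint_{Q\times Q}r^{-1}\bigr)$. Summing over the cubes and using H\"older's inequality we get
\[
M(h)\le ChL+Ch\,\E_q^{1/q}M(h)^{1-1/q}.
\]
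By Young's inequality the last term is at most $(2Ch)^q\E_q+M(h)/2$.
\end{proof}

Call $\gamma$ \emph{normalized} if $C_0^{q-1}\E_q(\gamma)=L$. This can be achieved by scaling. Then $L=C_0\Lambda_q\ge\pi$ and $\E_q\le L$. Lemma~\ref{lem:pairs}, \eqref{eq:doubling} and H\"older's inequality yield
\begin{equation}\label{eq:near}
\iint_{|x-y|\le\rho}\bigl(1+r^{-1}+r^{-2}\bigr)\,d\mu\,d\mu\le C\rho^3L\qquad\text{for }\rho\ge1 .
\end{equation}

\begin{lemma}\label{lem:hel}
For $h>0$ and $2\le q<\infty$,
\[
|\Wr(\gamma)-\Hel(\bT_\gamma*\eta_h)|\le C\iint|G|\,e^{-|\Gamma(s)-\Gamma(t)|^2/8h^2}ds\,dt\le C\E_q^{2/q}M(h)^{1-2/q}.
\]
Moreover, $|\Wr(\gamma)|\le C\min\bigl(\Lambda_q^{4/3},\Lambda_q^{2-2/q}\bigr)$.
\end{lemma}

\begin{proof}
By Newton's theorem, convolution with $\eta_{\sqrt2h}$ multiplies the kernel $z/|z|^3$ by the mass of $\eta_{\sqrt2h}$ in the ball of radius $|z|$. This gives the first inequality. The second follows from \eqref{eq:gauss}, H\"older's inequality and \eqref{eq:doubling}.

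Now let $\gamma$ be normalized. For $h=1$ the error is at most $CL$, and $|\Hel(\bT_\gamma*\eta_1)|\le CL^{2/3}A(1)^{2/3}\le CL^{4/3}$. For $h=L^{1/q}$ we have $M(h)\le Ch^qL$, so that $|\Wr(\gamma)|\le Ch^{q-2}L+CL^2h^{-2}\le CL^{2-2/q}$.
\end{proof}

\section{Cutting torus links}\label{sec:torus}

All links are oriented. Let $d(\cL,\cL')$ be the least number of oriented band moves that turn $\cL$ into $\cL'$, where isotopies and the creation or deletion of split unknots are free. This is a pseudometric, and it is subadditive under split unions. The oriented smoothing of a crossing takes one band move, and a crossing change takes two.

If two knots have distance $k$, the moves trace out an oriented surface with $k$ saddles. The Euler characteristic of each component is at least minus the number of its saddles. Discard the closed components and, if two components remain, join them by a tube. The result is a connected cobordism of genus at most $k/2+1$. It is thus enough to estimate $d$.

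A \emph{ribbon graph} $\Sigma$ is an oriented surface in $\R^3$ made of discs and bands. A \emph{flow} $f$ is a finitely supported integral $1$-cycle on the underlying graph, and $\|f\|=\sum_e|f(e)|$. A \emph{cable} of $f$ is a link on $\Sigma$ that represents $f$ and consists of $|f(e)|$ parallel strands in each band $e$, joined by disjoint arcs in the discs. Cables exist, because on the boundary of a disc one can always join two adjacent endpoints of opposite sign and continue by induction. We put
\[
\theta(f)=\lk(f,f^+),
\]
where $f^+$ is $f$ pushed off $\Sigma$ along the positive normal.

\begin{lemma}\label{lem:surface}
Choose an arc across each band of $\Sigma$. If a link on $\Sigma$ represents $f$ and crosses these arcs in $k$ points, then its distance from any cable of $f$ is at most $k$.
\end{lemma}

\begin{proof}
Two adjacent intersection points of opposite sign are removed by one band move in $\Sigma$. After $(k-\|f\|)/2$ such moves the link and the cable meet the arcs in the same way. The arcs cut $\Sigma$ into discs. Delete the closed curves in these discs, innermost first. In each disc choose an outermost arc of the cable. Its endpoints are adjacent and of opposite sign, so at most one band move creates this arc in our link. Set it aside and continue. There are $\|f\|$ arcs in all.
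\end{proof}

The torus link $T(a,b)$ is the cable of the flow $(a,b)$ on the ribbon graph with one disc and two flat bands that cross once. Here $\theta=ab$. We have $T(a,b)=T(b,a)=T(-a,-b)$, and $T(0,b)$ is an unlink. For $a,b>0$, $T(\pm a,b)$ is also the closure of the braid in which $a$ parallel strands pass once over $b$ parallel strands, with crossings of sign $\pm$. For a finite family $\ba=(a_i,b_i)_i$ of pairs of integers put
\[
T(\ba)=\bigsqcup_iT(a_i,b_i),\qquad\val\ba=\sum_ia_ib_i,\qquad|\ba|=\sum_i(|a_i|+|b_i|),\qquad\bar\ba=(-a_i,b_i)_i .
\]

\begin{lemma}\label{lem:blocks}
Let $\Sigma$ be a finite ribbon graph. For every cable $\cL$ of a flow $f$ there is a family $\ba$ with $\val\ba=\theta(f)$ and $d(\cL,T(\ba))+|\ba|\le C(\Sigma)\|f\|$.
\end{lemma}

\begin{proof}
Since $\Sigma$ is oriented, after an isotopy its projection to a plane is an orientation preserving immersion whose only overlaps are finitely many transversal crossings of bands. The crossings of $\cL$ then come in blocks, one for each crossing of bands. In the $i$-th block $a_i$ parallel strands pass over $b_i$ parallel strands, all crossings having the same sign $\epsilon_i$, and $\theta(f)=\sum\epsilon_ia_ib_i$. By $a_i+b_i$ band moves we split off the closure $T(\epsilon_ia_i,b_i)$ of this block and leave parallel strands in its place. What remains at the end has no crossings and is an unlink.
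\end{proof}

Slit the first band of the ribbon graph of $T(a+a',b)$ lengthwise, and let the two halves carry the flows $a$ and $a'$. The new graph has two crossings of bands. Lemma~\ref{lem:surface} and the last proof give the scissor relation, cf.\ \cite{BaaderSc},
\begin{equation}\label{eq:scissor}
d\bigl(T(a+a',b),\,T(a,b)\sqcup T(a',b)\bigr)\le C(|a|+|a'|+|b|).
\end{equation}
By symmetry it holds in the second variable too. It does not change the value. In particular,
\begin{equation}\label{eq:inverse}
d\bigl(T(\ba)\sqcup T(\bar\ba),\emptyset\bigr)\le C|\ba| .
\end{equation}

\begin{proposition}\label{prop:torus}
If $\val\ba=\val\bb$, then $d(T(\ba),T(\bb))\le C(|\ba|+|\bb|)$.
\end{proposition}

\begin{proof}
By \eqref{eq:inverse} it suffices to show that $d(T(\ba),\emptyset)\le C|\ba|$ when $\val\ba=0$. Call $T(\pm2^j,2^j)$ a \emph{square} of size $2^j$. All moves below are instances of \eqref{eq:scissor}, so they preserve the total value.

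\step{Step 1.} We claim that if $0\le a,b,c<2^k$, then $C2^k$ band moves turn $T(a,b)\sqcup T(2^k,c)$ into a union of squares of total size at most $C2^k$.

For $k=0$ the link is trivial. For $k\ge1$ put $H=2^{k-1}$ and write $a=\alpha H+a'$, $b=\beta H+b'$ with $\alpha,\beta\in\{0,1\}$ and $0\le a',b'<H$. A bounded number of applications of \eqref{eq:scissor} leads to
\[
T(a',b')\sqcup T(H,c''),\qquad c''=\alpha\beta H+\alpha b'+\beta a'+2c<7H .
\]
Splitting off at most six squares of size $H$ replaces $c''$ by a number $c'<H$. So far we have used $C2^k$ moves, and the claim follows by induction on $k$.

Use the claim with $c=0$, or its mirror image, for each member of $\ba$. With $C|\ba|$ moves we obtain a union of squares of total size at most $C|\ba|$.

\step{Step 2.} Four equal squares of size $2^j$ can be merged into one of size $2^{j+1}$, and two squares of size $2^j$ with opposite signs can be cancelled. Either operation takes $C2^j$ moves and lowers the total size by $2^{j+1}$. So after $C|\ba|$ moves neither is possible. For each $j$ there are then at most three squares of size $2^j$, all of one sign. The total value is $\sum_jm_j4^j=0$ with $|m_j|\le3$. The first nonzero $m_j$ would be divisible by $4$. Hence no square is left.
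\end{proof}

\section{Cycles in the cubic lattice}\label{sec:lattice}

Let $v=(1,1,1)$. Thicken the graph of unit edges of $\Z^3$ to a thin, periodic, polyhedral ribbon graph $\Sigma_0$ that is everywhere transversal to $v$ and is oriented by $v$. This is possible since the six edges at a vertex project along $v$ to distinct directions. For a flow $f$ on $\Sigma_0$ and small $\varepsilon>0$ we have $\theta(f)=\lk(f,f+\varepsilon v)$. Let $N(f)$ be the minimum of
\[
d(\cL,T(\ba))+|\ba|
\]
over all cables $\cL$ of $f$ and all families $\ba$ with $\val\ba=\theta(f)$.

\begin{proposition}\label{prop:lattice}
Every flow $f$ on the cubic lattice satisfies $N(f)\le C\|f\|$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Local changes.} Call a set of unit faces of the lattice \emph{sparse} if they are translates of one face by vectors in $3\Z^3$. We show that if $f-f'=\sum_Fk_F\,\partial F$, where $F$ runs through a finite sparse set and $k_F\in\Z$, then
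\begin{equation}\label{eq:local}
N(f)\le N(f')+C(\|f\|+\|f'\|).
\end{equation}

Let $B_F$ be the box of points within maximum-norm distance $1/4$ of $F$. The boxes are disjoint, and no edge meets two of them. The surface $\Sigma_0$ meets $\partial B_F$ in sixteen short arcs. Choose a disc $\Omega_F\subset\partial B_F$ that has these arcs on its boundary and lies on that side of each arc for which
\[
\Sigma_F=(\Sigma_0\cap B_F)\cup\Omega_F
\]
is oriented. This is a finite ribbon graph. We make the choices periodically, so that only three such graphs occur up to translation. The flows $f$ and $f'$ induce flows $f_F$ and $f'_F$ on $\Sigma_F$.

Take a cable $\cL'$ of $f'$ that realizes $N(f')$, and a cable $\cL$ of $f$ that agrees with $\cL'$ outside the boxes and near their boundaries. Join the points of $\cL\cap\partial B_F$ in pairs of opposite sign by disjoint arcs in $\Omega_F$, and perform band moves along all these arcs. At most $\|f\|$ moves turn the two links into
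\[
\mathcal O\sqcup\bigsqcup_F\cL_F\qquad\text{and}\qquad\mathcal O\sqcup\bigsqcup_F\cL_F' .
\]
Here $\cL_F$ and $\cL'_F$ are cables of $f_F$ and $f'_F$, and the outer link $\mathcal O$ is the same in both cases. Hence
\begin{equation}\label{eq:swap}
d\Bigl(\cL\sqcup\bigsqcup_F\cL'_F,\ \cL'\sqcup\bigsqcup_F\cL_F\Bigr)\le2\|f\| .
\end{equation}

The cycle $z_F=k_F\partial F=f_F-f_F'$ lies well inside $B_F$. The cycle $f'-f'_F$, and each $z_{F'}$ with $F'\ne F$, lies outside the interior of $B_F$. These cycles and their push-offs therefore do not link $z_F$. Expanding the quadratic form $\theta$ we get
\begin{equation}\label{eq:theta}
\theta(f)-\theta(f')=\sum_F\bigl(\theta(f_F)-\theta(f'_F)\bigr).
\end{equation}
Lemma~\ref{lem:blocks} replaces $\bigsqcup\cL_F$ and $\bigsqcup\cL'_F$ by links $T(\bb)$ and $T(\bb')$ of values $\sum\theta(f_F)$ and $\sum\theta(f'_F)$. The number of moves and the sizes $|\bb|,|\bb'|$ are at most $C(\|f\|+\|f'\|)$. By \eqref{eq:inverse} and \eqref{eq:swap},
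\[
d\bigl(\cL,\ \cL'\sqcup T(\bb)\sqcup T(\bar\bb')\bigr)\le C(\|f\|+\|f'\|).
\]
Together with \eqref{eq:theta} this proves \eqref{eq:local}.

\step{Step 2. Doubling the mesh.} For $u\in\{0,1\}^3$ define $\pi_u(x)=u+2\lfloor(x-u)/2\rfloor$ coordinatewise. Replace each edge $e=[x,y]$ of $f$ by the segment $\pi_u(e)=[\pi_u(x),\pi_u(y)]$. This segment is a point for half of the choices of $u$, and it has length $2$ for the other half. We obtain a flow $f^*$, which is the image of a flow $\tilde f$ under $x\mapsto u+2x$. For a suitable $u$,
\[
\|\tilde f\|\le\tfrac12\|f\| .
\]
The flows $f^*$ and $\tilde f$ have isotopic cables and the same $\theta$, so $N(f^*)=N(\tilde f)$.

Join each lattice point $x$ to $\pi_u(x)$ by a path of at most three edges. An edge $e$, its image, and the two paths at its ends form a loop of length at most $9$. This loop bounds a chain of at most $C$ faces. Add these chains with the weights $f(e)$. The paths cancel because $f$ is a cycle, and we find that $f-f^*$ bounds an integral $2$-chain of mass at most $C\|f\|$. Divide this chain into $81$ parts with sparse supports, and subtract their boundaries from $f$ one after another. All intermediate flows have norm at most $C\|f\|$. By \eqref{eq:local},
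\[
N(f)\le N(\tilde f)+C\|f\| .
\]
Since $N(0)=0$, iteration gives $N(f)\le C\|f\|(1+\frac12+\frac14+\cdots)$.
\end{proof}

\section{Energy bounds and cobordism classes}\label{sec:cob}

A bound on $\E_q$ does not keep the strands of $\gamma$ a fixed distance apart. We therefore do not attempt to isotope $\gamma$ into the lattice, and count the necessary crossing changes instead.

\begin{proposition}\label{prop:approx}
Let $2\le q<\infty$ and let $\gamma$ be normalized. Then there is a flow $f$ on the cubic lattice such that every cable $\cL$ of $f$ satisfies
\[
\|f\|+d(\gamma,\cL)+|\theta(f)-\Wr(\gamma)|\le CL .
\]
\end{proposition}

\begin{proof}
Divide $\gamma$ into $\lceil L\rceil$ arcs of equal length, which lies between $1/2$ and $1$. Let $s_i$ be the parameters of the division points and $x_i=\Gamma(s_i)$. By \eqref{eq:doubling} and \eqref{eq:near},
\begin{equation}\label{eq:nodes}
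\sum_{i,j}e^{-\beta|x_i-x_j|^2}\le C(\beta)L\qquad\text{for }\beta>0 .
\end{equation}
Choose $s_0$ and a rotation of the coordinate frame at random. By \eqref{eq:crofton}, \eqref{eq:gauss}, \eqref{eq:near} and Markov's inequality, there is a choice with the following properties.
\begin{enumerate}
\item[(a)] The projection along $e_3$ is a regular diagram, and no $x_i$ lies over a crossing. At most $CL$ of the crossings come from two points at distance at most $3$.
\item[(b)] The numbers $\Gamma_1(s_j)$ are distinct regular values of $\Gamma_1$. There are at most $CL$ pairs $(j,t)$ with $t\ne s_j$, $\Gamma_1(t)=\Gamma_1(s_j)$ and $|\Gamma(t)-x_j|\le5$.
\end{enumerate}

\step{Step 1. From the curve to a polygon.} Choose pairwise disjoint closed intervals $J_i$ within distance $1/2$ of $\Gamma_3(s_i)$. Keep the projection along $e_3$ fixed, and change the height of the $i$-th arc so that it rises strictly from the bottom to the top of $J_i$. Join consecutive arcs by vertical segments $V_j$, where $V_j$ lies on the vertical line through $x_j$. No height changes by more than $3/2$. By (a), at most $CL$ crossings are switched.

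The $i$-th arc is now alone in its slab $\R^2\times J_i$, apart from vertical segments. Choose $y_i$ within $1/2$ of $\Gamma_2(s_i)$ and different from all $\Gamma_2(s_j)$. Slide the arc parallel to $e_2$, by linear interpolation, into the plane where the second coordinate equals $y_i$. Keep its ends attached by segments parallel to $e_2$. The point with parameter $t$ can pass through $V_j$ only if $(j,t)$ is one of the pairs in (b), and then only once. So all the arcs together require at most $CL$ crossing changes.

Afterwards the $i$-th arc is a graph over $J_i$ in a plane that misses all $V_j$, and it can be straightened by an isotopy. We obtain a polygon $P$ with four edges for each $i$, all within distance $C$ of $x_i$.

\step{Step 2. From the polygon to the lattice.} Let $z_i$ be a lattice point nearest to $x_i$. Join $z_i$ to $z_{i+1}$ by a lattice path of at least one and at most six edges, and let $f$ be the flow defined by this closed walk. Then $\|f\|\le CL$.

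Draw the walk on $\Sigma_0$ as a polygon in general position with at most $C$ edges for each $i$, giving each passage through a band its own lane. By \eqref{eq:nodes} this polygon has at most $CL$ double points. Resolve them by a small perturbation to get an embedded polygon $P'$. Smoothing the corresponding crossings gives a link on $\Sigma_0$, and Lemma~\ref{lem:surface} shows that $d(P',\cL)\le CL$.

Subdivide $P$ and $P'$ so that they have the same bounded number of vertices for each $i$, and put the vertices in general position. Move the vertices of $P$ to those of $P'$ along straight lines, one at a time. Each move sweeps out two triangles, and each other edge meets such a triangle at most once. Only edges with indices $i,j$ such that $|x_i-x_j|\le C$ can interact. By \eqref{eq:nodes} there are at most $CL$ crossing changes. Altogether, $d(\gamma,\cL)\le CL$.

\step{Step 3. The writhe.} Put $B=\bT_\gamma*\eta_1$ and $B'=\bT_f*\eta_1$. Lemma~\ref{lem:hel} gives $|\Wr(\gamma)-\Hel(B)|\le CL$.

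The first estimate in that lemma applies equally to the Gauss integral for $\lk(f,f+\varepsilon v)$. For two disjoint segments the integral of the absolute value of the Gauss kernel is at most $1$. Using \eqref{eq:nodes} and letting $\varepsilon\to0$, we get $|\theta(f)-\Hel(B')|\le CL$.

Finally, the $i$-th arc, the $i$-th lattice path and the segments $[x_i,z_i]$, $[x_{i+1},z_{i+1}]$ form a loop of length at most $C$. It bounds a cone of area at most $C$ within distance $C$ of $x_i$. Let $X$ be the sum of the vector area measures of these cones. By Stokes' theorem $\curl X=\bT_\gamma-\bT_f$. Helicity is the integral of a field against any of its vector potentials, and the associated bilinear form is symmetric. Therefore, by \eqref{eq:nodes},
\[
|\Hel(B)-\Hel(B')|=\Bigl|\int\langle X*\eta_1,B+B'\rangle\,dx\Bigr|\le CL .\qedhere
\]
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
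Let $q<\infty$ and normalize $\gamma$, so that $L=C_0\Lambda_q\ge\pi$. By Propositions~\ref{prop:approx} and~\ref{prop:lattice} there is a family $\ba$ with
\[
d(\gamma,T(\ba))+|\ba|+|\val\ba-\Wr(\gamma)|\le CL .
\]
By Lemma~\ref{lem:hel}, $m\le CL^{2/3}$. Hence $\val\ba$ differs from $\pm m(m+1)$ by at most $CL$. We remove this difference by adding at most $CL$ pairs $(1,1)$ or $(-1,1)$ to $\ba$, which only adds split unknots to $T(\ba)$. Proposition~\ref{prop:torus} now gives $d(\gamma,T(\pm m,m+1))\le CL$, and the moves trace out the required cobordism. As the constant does not depend on $q$, the case $q=\infty$ follows by passing to the limit. \hfill$\Box$

\section{Least energy: the magnetic limit}\label{sec:least}

For $q=3$ all scales between the spacing of the strands and the size of the knot contribute to the energy. The next lemma shows that the directions of the strands play no role at leading order. For a unit vector $T$ let $k(T,z)=8|T\times z|^3/|z|^6$. If $T(x)$ is the unit tangent of $\gamma$, then $r(x,y)^{-3}=k(T(x),x-y)$.

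\begin{lemma}\label{lem:log}
Let $\mu$ be a finite measure with compact support and $T$ a Borel field of unit vectors. For $\varepsilon,h>0$,
\[
\Bigl|\iint_{|x-y|\ge h}k(T(x),x-y)\,d\mu\,d\mu-6\pi^2\int_h^\infty A(t)\frac{dt}t\Bigr|
\le\varepsilon\int_h^\infty A(t)\frac{dt}t+C(\varepsilon)A(h).
\]
\end{lemma}

\begin{proof}
Fix a smooth $\psi\ge0$ supported in $(1,2)$ with $\int\psi(s)\,ds/s=1$. Replacing the cut-off $|z|\ge h$ by $\int_h^\infty\psi(|z|/t)\,dt/t$ changes the double integral by at most $Ch^{-3}M(2h)\le CA(h)$. The function $k(T,z)\psi(|z|)$ has integral $8\cdot2\pi\int_0^\pi\sin^4\alpha\,d\alpha=6\pi^2$. Thus
\[
\varphi^T(z)=k(T,z)\psi(|z|)-6\pi^2\eta_{\sqrt2}(z)
\]
has integral zero, and $|\varphi^T|+|\nabla\varphi^T|\le C\eta_2$. It remains to estimate $\int_h^\infty|J(t)|\,dt/t$, where
\[
J(t)=\iint t^{-3}\varphi^{T(x)}\bigl((x-y)/t\bigr)\,d\mu\,d\mu .
\]
For $0<s<1$ write
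\[
\varphi^T=(\varphi^T-\varphi^T*\eta_s)+\varphi^T*\eta_{1/s}+\varphi^T*(\eta_s-\eta_{1/s}).
\]
The first term is bounded by $Cs\,\eta_3$. The second is bounded by $Cs\,\eta_{4/s}$, since $\varphi^T$ has integral zero. Together they contribute at most $CsA(t)$ to $|J(t)|$. The third contributes at most
\[
C\|\mu*\eta_{2t}\|_2\,\|\mu*\eta_{st}-\mu*\eta_{t/s}\|_2\le CA(t)^{1/2}\bigl(A(st)-A(t/s)\bigr)^{1/2},
\]
by Plancherel's theorem. So $|J(t)|\le CsA(t)+Cs^{-1}(A(st)-A(t/s))$. Finally, by \eqref{eq:doubling},
\[
\int_h^\infty\bigl(A(st)-A(t/s)\bigr)\frac{dt}t=\int_{sh}^{h/s}A(t)\frac{dt}t\le C(s)A(h).
\]
Choose $s$ to be a small multiple of $\varepsilon$.
\end{proof}

Next we build knots from a nearly optimal field.

\begin{proposition}\label{prop:build}
For each small $\kappa>0$ there are $H,C_\kappa>0$ such that for all large integers $p$ there is a smooth knot $\gamma_p$ with the following properties, where $\delta=p^{-1/2}$:
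\begin{gather}
L\le C_\kappa p,\qquad r\ge\delta/C_\kappa,\qquad M(h)\le C_\kappa p^2h^3\quad\text{for }h\ge\delta,\label{eq:b1}\\
\Wr(\gamma_p)\ge(1-\kappa)Hp^2,\label{eq:b2}\\
L\,\E_3(\gamma_p)\le(1+C\kappa)\,3\pi^2SH^{3/2}p^3\log p .\label{eq:b3}
\end{gather}
\end{proposition}

\begin{proof}
\textbf{Step 1. One long field line.} We find a closed polygon $P$, not necessarily embedded, and a smooth probability density $\zeta$ with compact support such that $\rho=\mu_P*\zeta$ and $H=\Hel(\bT_P*\zeta)$ satisfy
\begin{equation}\label{eq:rho}
H>0,\qquad\|\rho\|_1\|\rho\|_2^2\le(1+\kappa)SH^{3/2},
\end{equation}
and such that one plane $\Pi$ meets all translates $P+y$ with $y\in\operatorname{supp}\zeta$. The argument is a simple case of Smirnov's decomposition \cite{Smirnov}.

Take $B$ nearly optimal in \eqref{eq:S}. After a reflection, $\Hel(B)>0$. Choose $\zeta$ so concentrated that $\Hel(B*\zeta)$ is close to $\Hel(B)$ and $\operatorname{supp}\zeta$ is much smaller than $\operatorname{supp}B$. Let $\Omega$ be a ball containing $\operatorname{supp}B$. For $x\in\Omega$ follow the flow of $B$ from $x$ for time $t$, and join both ends of the orbit to the centre of $\Omega$. This gives a loop $\ell_x$. Since the flow preserves volume,
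\[
\frac1t\int_\Omega\bT_{\ell_x}dx\to B,\qquad\frac1t\int_\Omega\mu_{\ell_x}dx\to|B|\qquad\text{as }t\to\infty .
\]
Replace the integrals by Riemann sums with equal weights, replace the loops by inscribed polygons, and concatenate them. We get closed polygons $P$ in $\Omega$ and numbers $c>0$ with $c\bT_P\to B$ and $c\mu_P\to|B|$ weakly. After convolution with $\zeta$ the convergence is uniform. The $L^1$ and $L^2$ norms of $|B|*\zeta$ are at most those of $B$, and \eqref{eq:rho} is homogeneous. So a sufficiently good approximation has the required properties.

\step{Step 2. Random translates.} Let $y_1,\dots,y_p$ be independent with density $\zeta$, and put $\nu=\sum_j\mu_{P+y_j}$. For $t\le1$ the expectation of $\|\nu*\eta_t\|_2^2$ is at most $p^2\|\rho\|_2^2+C_\kappa pt^{-2}$. By Markov's inequality, with probability at least $\kappa/2$,
\begin{equation}\label{eq:nu}
\int_\delta^1\|\nu*\eta_t\|_2^2\frac{dt}t\le(1+\kappa)p^2\|\rho\|_2^2\log\frac1\delta+C_\kappa p^2 .
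\end{equation}
Discard $y_j$ if, for some $i\ne j$, the vector $y_i-y_j$ lies within $\beta\delta$ of a line through $0$ parallel to an edge of $P$. This has probability at most $C(P,\zeta)\beta^2$. Given $\kappa'>0$, to be fixed in Step 4, choose $\beta$ so small that more than $\kappa'p$ points are discarded with probability less than $\kappa/4$. By the law of large numbers we can then select, for all large $p$, points for which \eqref{eq:nu} holds, at most $\kappa'p$ are discarded, and $p^{-1}\sum_j\delta_{y_j}\to\zeta$ weakly.

\step{Step 3. A single thick curve.} Subdivide the remaining translates into edges of length between $\delta/2$ and $\delta$. Parallel copies of an edge of $P$ lie on lines at least $\beta\delta$ apart. So each ball of radius $\delta$ meets at most $C_\kappa$ of the small edges.

Take a closed serpentine path in $\Pi$ with $O(p)$ edges of length $\delta$, which has the same bounded overlap and passes within $\delta$ of every translate. Splice each translate into it by a short edge that is traversed twice. The result is one closed polygon, again with at most $C_\kappa$ edges near any point. The added edges have total length $O(p^{1/2})$.

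Now displace the vertices independently and uniformly in balls of radius $\kappa\delta$. The probability that two given nonadjacent edges end up closer than $c\delta$ tends to $0$ with $c$, uniformly in the edges and in $p$. Only nearby pairs matter, and each of these events is independent of all but at most $C_\kappa$ others. By the local lemma of Erd\H{o}s and Lov\'asz \cite{EL}, for some $c=c(\kappa)>0$ they can all be avoided. The edge lengths are then at least $c\delta$, and the interior angles are bounded away from $0$. Rounding the corners gives a smooth knot $\gamma_p$ with $r\ge\delta/C_\kappa$ and with length at most $C_\kappa\delta$ in each ball of radius $\delta$. This proves \eqref{eq:b1}.

Each small edge of a translate has moved by at most $C\delta$ and has grown by a factor of at most $1+4\kappa$. Hence $L\le(1+C\kappa)p\|\rho\|_1$, and for $t\ge\delta$
\[
A(t)^{1/2}\le(1+4\kappa)\|\nu*\eta_t\|_2+C_\kappa p\,\delta/t+C_\kappa p^{3/4}.
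\]
The second term accounts for the displacement and the third for the added edges. Moreover, $A(\delta)\le C_\kappa p^2$, and $A(t)\le C_\kappa p^2t^{-3}$ for $t\ge1$. Pairs at distance less than $\delta$ contribute at most $C_\kappa\delta^{-3}M(\delta)\le C_\kappa p^2$ to $\E_3$. So Lemma~\ref{lem:log} and \eqref{eq:nu} give, for large $p$,
\[
\E_3(\gamma_p)\le(1+C\kappa)\,6\pi^2p^2\|\rho\|_2^2\cdot\tfrac12\log p .
\]
With \eqref{eq:rho} this proves \eqref{eq:b3}.

\step{Step 4. The writhe.} By \eqref{eq:gauss} and \eqref{eq:b1}, $|G|\le C_\kappa\max(\delta,|\Gamma(s)-\Gamma(t)|)^{-2}$. Lemma~\ref{lem:hel} and \eqref{eq:b1} therefore give
\[
|\Wr(\gamma_p)-\Hel(\bT_{\gamma_p}*\eta_h)|\le C_\kappa p^2h\qquad\text{for }h\ge\delta .
\]
Every subsequence of $p^{-1}\bT_{\gamma_p}$ has a further subsequence that converges weakly to $\bT_P*\zeta_0$, where $0\le\zeta_0\le\zeta$ and $\int(\zeta-\zeta_0)\le\kappa'$. Letting first $p\to\infty$ and then $h\to0$, we see that $p^{-2}\Wr(\gamma_p)\to\Hel(\bT_P*\zeta_0)$ along it. Helicity is continuous on $L^{3/2}$. So this limit exceeds $(1-\kappa/2)H$ if $\kappa'$ is small enough in terms of $P$, $\zeta$ and $\kappa$. This proves \eqref{eq:b2}.
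\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:least}.}

\step{Step 1. Upper bounds.} By \eqref{eq:b3}, $\Lambda_3(\gamma_p)=o(p^2)$. Corollary~\ref{cor:genus} and \eqref{eq:b2} give $2g_4(\gamma_p)\ge(1-2\kappa)Hp^2$ for large $p$. Given $n$, take the least $p$ with $(1-2\kappa)Hp^2\ge2n$. Then $\log p=\frac12\log n+O(1)$, and \eqref{eq:b3} yields, for large $n$,
\[
\lambda_3(n)^2\le(1+C\kappa)\,3\pi^2S\,(2n)^{3/2}\cdot\tfrac12\log n .
\]
This is the upper bound in \eqref{eq:limit}. For $q\ne3$ fix $\kappa$. By \eqref{eq:b1}, $\E_q(\gamma_p)\le C(q)p^2\max(1,\delta^{3-q})$. So $\Lambda_q(\gamma_p)\le C(q)p^{q/(q-1)}$ for $q<3$, and $\Lambda_q(\gamma_p)\le C(q)p^{3/2}$ for $3<q\le\infty$.

\step{Step 2. Lower bounds for $q\ne3$.} By Corollary~\ref{cor:genus} and Lemma~\ref{lem:hel}, $g_4\le C\min(\Lambda_q^{4/3},\Lambda_q^{2-2/q})$. The bound $g_4\le C\Lambda_q^{4/3}$ passes to the limit $q=\infty$.

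\step{Step 3. The lower bound for $q=3$.} Let $g_4(\gamma_n)\ge n$. By Step 1 we may assume that $\Lambda:=\Lambda_3(\gamma_n)\le Cn^{3/4}(\log n)^{1/2}$. Scale $\gamma_n$ so that $L=\E_3=\Lambda$. Lemma~\ref{lem:pairs} gives $M(1)+A(1)\le C\Lambda$, and then Lemma~\ref{lem:log} gives $\int_1^\infty A(t)\,dt/t\le C\Lambda$. Put
\[
h=\log n,\qquad R=n^{1/4}/\log n .
\]
Since $A$ is nonincreasing, $A(h)\le C\Lambda/\log h=o(\Lambda)$. We apply Lemma~\ref{lem:log} once more, with this $h$ and arbitrarily small $\varepsilon$, and obtain
\begin{equation}\label{eq:AR}
\Lambda\ge(1-o(1))\,6\pi^2A(R)\log\frac Rh=(1-o(1))\,\frac{3\pi^2}2A(R)\log n .
\end{equation}

Let $B_n=\bT_{\gamma_n}*\eta_R$. By Lemma~\ref{lem:hel} and \eqref{eq:doubling},
\[
|\Wr(\gamma_n)-\Hel(B_n)|\le C\Lambda^{2/3}M(R)^{1/3}\le CR\Lambda=o(n).
\]
Corollary~\ref{cor:genus} now shows that $|\Hel(B_n)|\ge(2-o(1))n$.

The inequality $S|\Hel(B)|^{3/2}\le\|B\|_1\|B\|_2^2$ extends to divergence-free Schwartz fields. Indeed, outside a ball such a field has a rapidly decreasing vector potential, which can be cut off. Since $|B_n|\le\mu*\eta_R$, we conclude from \eqref{eq:AR} that
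\[
(1-o(1))\,S(2n)^{3/2}\le S|\Hel(B_n)|^{3/2}\le\|B_n\|_1\|B_n\|_2^2\le LA(R)\le(1+o(1))\frac{2\Lambda^2}{3\pi^2\log n}.
\]
This proves \eqref{eq:limit}. If $\Lambda_3(\gamma_n)/\lambda_3(n)\to1$, the two ends of this chain are asymptotically equal. Hence the quotient in \eqref{eq:S}, evaluated on $B_n$, tends to $S$. \hfill$\Box$

\end{document}
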